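\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eS}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dimex}{\dim_{\mathrm{ex}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lapidus' conjecture for typical self-similar sets]{Lapidus' conjecture for typical self-similar sets with small ratios, in every dimension}
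\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, lattice self-similar sets with small contraction ratios are typically not Minkowski measurable, as conjectured by Lapidus. The orthogonal parts and the number of the maps are arbitrary. Among the translation vectors giving strong separation, the conclusion holds on an open and dense set of full Lebesgue measure. We also give a deterministic criterion, which restricts only the maps that reach the boundary of the convex hull. Both results follow from a theorem on general compact sets in $\R^d$: if the points of large local reach form a thin set, then the singularity of order $(d+1)/2$ which the parallel volume acquires at a local minimum of the distance between two parts of the set cannot be cancelled, provided no shorter contacts accumulate at that radius. The self-similar sets obtained have infinitely many complex dimensions on the critical line.
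\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

In this paper we study the Minkowski measurability of lattice self-similar sets in $\R^d$, for arbitrary $d\geq2$. We do so by locating a singularity of the parallel volume and showing that the remaining geometry of the set cannot remove it.

Radunovi\'c and Winter \cite{RadWin} recently used the support measures of Hug, Last and Weil \cite{HLW} to decompose the Minkowski content of a compact set into basic contents. The decomposition applies when these contents exist as limits, and their examples show that this may fail for self-similar sets whose ratios are powers of a single number. Such sets are called \emph{lattice}. Whether this failure is the rule is an old question. Lapidus \cite[Conjecture 3]{Lap} conjectured that a nontrivial self-similar set satisfying the open set condition is Minkowski measurable exactly when it is nonlattice; see \cite{KPW} for a discussion of the statement.

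Nonlattice sets are Minkowski measurable in every dimension, by a theorem of Gatzouras \cite{Gat}. For lattice sets, renewal theory produces a periodic function which describes the rescaled parallel volume, and the problem is to show that it is not constant. On the real line this was completed by Kombrink and Winter \cite{KW}, following \cite{Lap,Fal95,LvF}. In $\R^d$, Kombrink, Pearse and Winter \cite{KPW} settled the case of non-integer dimension under the \emph{pluriphase} condition, which asks the parallel volume in a generator to be piecewise polynomial; see also \cite{LPW,DKORU}. This condition is very restrictive. Without it, Freiberg and Lippold \cite{FL1,FL2} treated planar Cantor dusts and $n$-flake dusts. We know of no published result for genuinely higher-dimensional sets beyond the pluriphase class.

Our main result is Theorem~\ref{thm:typical}. Consider the similarities
\[
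S_i(x)=r_iO_ix+a_i,\qquad i=1,\ldots,N,
\]
with arbitrary orthogonal maps $O_i$ and with ratios $r_i$ that are positive integer powers of some $r\in(0,1)$. Suppose that
\begin{equation}\label{eq:small}
\max_i r_i<\min\Big\{d^{-(d+1)^2},\ \frac{1-r}{4}\Big\}.
\end{equation}
We show that, among the translation vectors $(a_1,\ldots,a_N)$ giving strong separation, \emph{those in an open and dense set of full measure yield an attractor that is not Minkowski measurable}. The number $N$ is unrestricted, so the dimension of the attractor can be arbitrarily close to $d$, and the gaps can be arbitrarily small compared with the pieces. Every strongly separated lattice set is generated by a system satisfying \eqref{eq:small}, namely by a high iterate of the given one. Hence every such set becomes non-measurable under almost every small perturbation of that iterate.

Theorem~\ref{thm:det} is a counterpart without exceptional parameters. It applies when the maps reaching the boundary of the convex hull generate a finite rotation group and the faces of the hull contain only thin parts of the set. The other maps may have any lattice ratios, rotations and positions. In both theorems integer dimensions are allowed, and the periodic function is shown not to be of class $C^\alpha$ for any $\alpha>(d+1)/2$.

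The idea of obstructing measurability by a lack of smoothness is not new. A jump of the first derivative of the parallel volume is used in \cite{KW}, and a failure of the second derivative in \cite{FL2}. In $\R^d$, two parts of a set whose parallel sets begin to overlap produce a singularity of order only $(d+1)/2$. It competes with infinitely many other singularities, which have both signs and may occur at nearby radii. Theorem~\ref{thm:sing} rules out cancellation. We replace the set by a finite one and pass from the volume to integrals over the walls of its Voronoi diagram. Long walls contribute with a fixed sign and only on one side of the critical radius. Short walls are smoother by half a derivative, with a loss that is polynomial in the number of points. It then suffices that few points of the set can be touched by large empty balls, and for typical translations this holds whatever the dimension of the set.

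We do not settle the conjecture in full. Strong separation is assumed throughout, the bound \eqref{eq:small} is very small, and the exceptional translation vectors are not analysed.

{\bf Outline.} Section~\ref{sec:pre} fixes notation and introduces the periodic function. In Section~\ref{sec:exposed} we define the exposed dimension and state Theorem~\ref{thm:sing}, which is proved in Section~\ref{sec:proof}. The results on self-similar sets are stated and proved in Section~\ref{sec:ss}, and Section~\ref{sec:ex} contains examples. In Section~\ref{sec:out} we draw consequences for complex dimensions and basic contents.

\section{Preliminaries}\label{sec:pre}

Let $d\geq2$. For a nonempty compact set $A\subset\R^d$, let $V_A(t)$ be the volume of the parallel set $\{x:\dist(x,A)\leq t\}$, and put
\[
f_A(x):=\dist(x,A)^2 .
\]
The function $V_A$ is a Kneser function and hence locally Lipschitz on $(0,\infty)$; see \cite{Sta}. The set $A$ is \emph{Minkowski measurable} of dimension $D$ if $t^{D-d}V_A(t)$ has a positive and finite limit as $t\searrow0$. We write $\sH^k$ for the $k$-dimensional Hausdorff measure, $\eS^{d-1}$ for the unit sphere and $C^\alpha$ for the usual H\"older classes.

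A \emph{self-similar system} $S$ consists of $N\geq2$ maps $S_i(x)=r_iO_ix+a_i$ with $r_i\in(0,1)$, $O_i$ orthogonal and $a_i\in\R^d$. Its attractor $K=\bigcup_iS_iK$ is the set of the points
\begin{equation}\label{eq:pi}
\pi(\omega)=\sum_{k\geq0}r_{\omega|k}\,O_{\omega|k}\,a_{\omega_{k+1}},\qquad \omega\in\{1,\ldots,N\}^{\N}.
\end{equation}
Here $\omega|k$ is the word formed by the first $k$ letters of the \emph{address} $\omega$, and $S_w$, $r_w$, $O_w$ denote products along a word $w$. We set $\varrho:=\max_ir_i$. The system is \emph{strongly separated} if the pieces $S_iK$ are pairwise disjoint. Then the Minkowski dimension $D$ of $K$ solves $\sum_ir_i^D=1$, we have $D<d$, and
\[
t_*:=\tfrac12\min_{i\neq j}\dist(S_iK,S_jK)>0 .
\]

The system is \emph{lattice} if $r_i=r^{k_i}$ for some $r\in(0,1)$ and $k_i\in\N$. In this case we put
\[
v(t):=t^{D-d}V_K(t),\qquad q_j:=\sum_{i:\,k_i>j}r_i^D,\qquad J:=\max_ik_i,\qquad \mu:=\sum_{j=0}^{J-1}q_j,
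\]
and define the \emph{periodic function} of $K$ by
\begin{equation}\label{eq:G}
G(t):=\frac1\mu\sum_{j=0}^{J-1}q_j\,v(t/r^j),\qquad 0<t<t_*/r .
\end{equation}
The next statement is the familiar renewal argument, cf.\ \cite{Fal95,Gat,KPW}, in an elementary form.

\begin{lemma}\label{lem:G}
Let $S$ be strongly separated and lattice. Then $G(t)=G(t/r)$ for $0<t<t_*$. If $v(t)$ has a limit as $t\searrow0$, then $G$ is constant. Moreover,
\begin{equation}\label{eq:Gsum}
t^{d-D}G(t)=\frac1\mu\sum_{j=0}^{J-1}q_j\,r^{-jD}\,V_{r^jK}(t).
\end{equation}
\end{lemma}

\begin{proof}
For $t<t_*$ the parallel sets of the pieces are disjoint, so $v(t)=\sum_ir_i^Dv(t/r_i)$. Since $q_0=1$ and $q_{j-1}-q_j=\sum_{i:k_i=j}r_i^D$, we obtain
\[
\mu\big(G(t)-G(t/r)\big)=v(t)-\sum_ir_i^Dv(t/r_i)=0.
\]
If $v$ has a limit at $0$, then $G(t)=G(r^nt)$ tends to this limit as $n\to\infty$. Finally, \eqref{eq:Gsum} follows from $V_{r^jK}(t)=r^{jd}V_K(t/r^j)$.
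\end{proof}

\section{Exposed dimension and contact radii}\label{sec:exposed}

In this section $A$ is any nonempty compact subset of $\R^d$. The basic functions of \cite{RadWin} at scale $t$ are the masses of the support measures on the normal pairs whose local reach exceeds $t$. We shall need the size of the set of foot points of these pairs.

\begin{definition}[Exposed dimension]
For $t>0$, let $E_t(A)$ be the set of points of $A$ that are nearest points of some $x$ with $\dist(x,A)>t$. The \emph{exposed dimension} of $A$ is
\[
\dimex A:=\sup_{t>0}\overline{\dim}_M\,E_t(A),
\]
where $\overline{\dim}_M$ is the upper Minkowski dimension.
\end{definition}

The exposed dimension is invariant under similarities. It may be much smaller than the dimension of $A$.

\begin{definition}[Contact radii and clear radii]
Two points $p,q\in A$ form an \emph{antipodal pair of radius $t>0$} if $|p-q|=2t$ and their midpoint has distance $t$ from $A$.
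\begin{enumerate}
\item[(a)] We call $t$ a \emph{contact radius} of $A$ if there is an antipodal pair of radius $t$ whose midpoint has no further nearest points in $A$.
\item[(b)] We call $t$ \emph{clear} for $A$ if every antipodal pair of radius $t$ is a local minimum of the function $(p,q)\mapsto|p-q|$ on $A\times A$.
\end{enumerate}
\end{definition}

A radius without antipodal pairs is clear. For finite sets, the pairs in (a) are known as Gabriel edges. The following is our main result on general compact sets.

\begin{theorem}[Singularities do not cancel]\label{thm:sing}
Let $A_1,\ldots,A_n\subset\R^d$ be nonempty compact sets with $\dimex A_j<(d+1)^{-2}$, and let $c_1,\ldots,c_n>0$. Suppose that $t>0$ is clear for all the $A_j$ and is a contact radius of at least one of them. Then, for every $\alpha>(d+1)/2$, the function $\sum_jc_jV_{A_j}$ is not of class $C^\alpha$ in any neighbourhood of $t$.
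\end{theorem}

\begin{remark}
The exponent $(d+1)/2$ cannot be lowered. If $A$ consists of two points at distance $2t$, then $V_A(\tau)$ is a polynomial minus the volume of a lens. This volume is $(\tau-t)_+^{(d+1)/2}$ times a positive smooth function.
\end{remark}

\section{Proof of Theorem~\ref{thm:sing}}\label{sec:proof}

We test the parallel volume against a function which is concentrated near the radius $t$ and nonnegative to the right of it. Lemma~\ref{lem:walls} expresses the result, for finite sets, as a sum over Voronoi walls. Short walls are estimated in Lemmas~\ref{lem:gauss} and~\ref{lem:short}, and walls of intermediate length are excluded by Lemma~\ref{lem:clear}. These facts are combined in Proposition~\ref{prop:main}.

Fix $t>0$ and put $s_0:=t^2$. Choose $g\in C^\infty(\R)$ with support in $[-2,2]$ such that
\[
g\geq0\text{ on }[0,\infty),\qquad g=1\text{ on }[0,1],\qquad \int x^kg(x)\dd x=0\quad(0\leq k\leq d).
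\]
Such a function exists: the moments of a nonnegative bump can be corrected on the interval $(-2,-1)$. For small $\eta>0$ define
\[
\varphi_\eta(s):=e^{s_0-s}\,g\Big(\frac{s-s_0}{\eta}\Big),\qquad
\psi_\eta(s):=d\,\varphi_\eta(s)+2s\,\varphi_\eta'(s),
\]
and, for compact $A$,
\[
I_A(\eta):=\int_{\R^d}\psi_\eta(f_A(x))\dd x .
\]

Let $P\subset\R^d$ be finite. For distinct $p,q\in P$, the \emph{wall} $F_{pq}$ is the set of points for which both $p$ and $q$ are nearest points in $P$. It is a convex polyhedron in the bisecting hyperplane, and
\begin{equation}\label{eq:onwall}
f_P(x)=\tfrac14|p-q|^2+\big|x-\tfrac12(p+q)\big|^2,\qquad x\in F_{pq}.
\end{equation}
We refer to $|p-q|$ as the \emph{length} of the wall. Sums over walls weighted by lengths are standard in the study of unions of balls, see e.g.\ \cite{Csi}.

\begin{lemma}\label{lem:walls}
For every finite set $P$,
\[
I_P(\eta)=\sum_{\{p,q\}\subset P}|p-q|\int_{F_{pq}}\varphi_\eta(f_P)\dd\sH^{d-1}.
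\]
\end{lemma}

\begin{proof}
On the Voronoi cell of $p$ we have $f_P(x)=|x-p|^2$, and the compactly supported field $\varphi_\eta(f_P(x))(x-p)$ has divergence $\psi_\eta(f_P(x))$. On the facet $F_{pq}$, the outer normal component of $x-p$ is $|p-q|/2$. Apply the divergence theorem and sum over $p$; each wall occurs twice.
\end{proof}

The next lemma bounds Gaussian integrals with a complex parameter over polyhedra. Its proof is a reduction from a polyhedron to its facets, in the spirit of Schl\"afli's differential formula. The point is that the constants do not depend on the shape of the polyhedron.

\begin{lemma}\label{lem:gauss}
Let $Q\subset\R^k$ be an intersection of at most $M\geq1$ closed half-spaces, with nonempty interior. Then, for $\re\lambda>0$,
\[
\gamma_Q(\lambda):=\lambda^{k/2}\int_Qe^{-\lambda|y|^2}\dd y=\sum_je^{-\lambda H_j}B_j(\lambda),
\]
where the sum has at most $(k+1)M^k$ terms, $H_j\geq0$, and the $B_j$ are holomorphic functions satisfying
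\begin{equation}\label{eq:symbol}
|B_j(\lambda)|+|\lambda B_j'(\lambda)|\leq C_k\min\big\{1,(|\lambda|H_j)^{-1/2}\big\}.
\end{equation}
The constant $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ we have $\gamma_Q=1$.

Let $k\geq1$, and let $\lambda>0$ be real for the moment. Then $\gamma_Q(\lambda)$ is the integral of $e^{-|y|^2}$ over $\sqrt\lambda\,Q$. By convexity and dominated convergence, it has a limit $\gamma_Q(\infty)\in[0,\pi^{k/2}]$ as $\lambda\to\infty$.

For a facet $F$ of $Q$, let $h_F$ be the constant value of $\ip{y}{\nu_F}$ on $F$, where $\nu_F$ is the outer unit normal. We regard $F$ as a polyhedron in its affine hull, with origin $h_F\nu_F$. The divergence theorem, applied to $ye^{-\lambda|y|^2}$, gives
\[
\gamma_Q'(\lambda)=\frac12\sum_Fh_F\,\lambda^{-1/2}e^{-\lambda h_F^2}\,\gamma_F(\lambda).
\]
We omit the facets with $h_F=0$, insert the expansion of each $\gamma_F$, and integrate from $\lambda$ to $\infty$. The constant $\gamma_Q(\infty)$ is a term with $H_j=0$. A term $e^{-\lambda H}B(\lambda)$ of $\gamma_F$ produces $e^{-\lambda\tilde H}\tilde B(\lambda)$, where $\tilde H=H+h_F^2$ and
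\[
\tilde B(\lambda)=-\frac{h_F}2\int_0^\infty(\lambda+\tau)^{-1/2}B(\lambda+\tau)\,e^{-\tau\tilde H}\dd\tau .
\]
This function is holomorphic for $\re\lambda>0$, and the expansion extends to that half-plane by analytic continuation.

There we have $|\lambda+\tau|\geq\max\{|\lambda|,\tau\}$. Since $|B(z)|+|zB'(z)|\leq C_{k-1}$, it follows that
\begin{align*}
|\tilde B(\lambda)|+|\lambda\tilde B'(\lambda)|
&\leq 2C_{k-1}|h_F|\int_0^\infty|\lambda+\tau|^{-1/2}e^{-\tau\tilde H}\dd\tau\\
&\leq 2C_{k-1}|h_F|\min\big\{\sqrt\pi\,\tilde H^{-1/2},\ |\lambda|^{-1/2}\tilde H^{-1}\big\}.
\end{align*}
As $|h_F|\leq\tilde H^{1/2}$, this proves \eqref{eq:symbol}. The number of terms is at most $1+M\cdot kM^{k-1}\leq(k+1)M^k$.
\end{proof}

\begin{lemma}[Short walls]\label{lem:short}
For every $L_0>0$ there is a constant $C=C(d,t,g,L_0)$ with the following property. If $P$ has $M$ points and $p,q\in P$ are distinct with $\frac14|p-q|^2\leq s_0-L_0$, then, for $0<\eta\leq1$,
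\[
\Big|\int_{F_{pq}}\varphi_\eta(f_P)\dd\sH^{d-1}\Big|\leq C\,M^{d-1}\eta^{d/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $F_{pq}$ has dimension $d-1$. Write $g(x)=\int\hat g(\xi)e^{-\ii\xi x}\dd\xi$. Here $\hat g$ is a Schwartz function with $\hat g(\xi)=O(|\xi|^{d+1})$ and $\hat g'(\xi)=O(|\xi|^{d})$ at the origin. With $\lambda:=1+\ii\xi/\eta$ we have
\[
\varphi_\eta(s)=\int\hat g(\xi)\,e^{\lambda(s_0-s)}\dd\xi .
\]
Put $L:=s_0-\frac14|p-q|^2\in[L_0,s_0]$. By \eqref{eq:onwall}, Fubini's theorem and Lemma~\ref{lem:gauss}, the integral over $F_{pq}$ is a sum of at most $dM^{d-1}$ terms
\[
T=\int\hat g(\xi)\,e^{\lambda(L-H)}\,\lambda^{-(d-1)/2}B(\lambda)\dd\xi ,
\]
where $H\geq0$ and $B$ satisfy \eqref{eq:symbol}. Note that $|e^{\lambda(L-H)}|\leq e^{s_0}$ and $|\lambda|\geq|\xi|/\eta$.

If $H\geq L/2$, then $|B(\lambda)|\leq C|\lambda|^{-1/2}$, and therefore
\[
|T|\leq C\eta^{d/2}\int|\hat g(\xi)|\,|\xi|^{-d/2}\dd\xi .
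\]
If $H<L/2$, we integrate by parts once, using
\[
e^{\lambda(L-H)}=\frac{\eta}{\ii(L-H)}\,\partial_\xi e^{\lambda(L-H)}.
\]
By \eqref{eq:symbol}, the function $\lambda^{-(d-1)/2}B(\lambda)$ is bounded by $C\eta^{(d-1)/2}|\xi|^{-(d-1)/2}$, and its $\xi$-derivative by $C\eta^{(d-1)/2}|\xi|^{-(d+1)/2}$. Hence $|T|\leq C\eta^{(d+1)/2}$. All the integrals in $\xi$ converge because of the vanishing of $\hat g$ at the origin.
\end{proof}

\begin{lemma}\label{lem:clear}
If $t$ is clear for $A$, then there is $b\in(0,t)$ such that, for $p,q\in A$ and $x\in\R^d$, the conditions
\[
|x-p|=|x-q|\leq t+b,\qquad \dist(x,A)\geq t-b
\]
imply that $|p-q|\leq2t-b$ or $|p-q|\geq2t$.
\end{lemma}

\begin{proof}
Otherwise there are $b_n\to0$ and triples $(p_n,q_n,x_n)$ satisfying the conditions with $b_n$, and with $2t-b_n<|p_n-q_n|<2t$. A subsequence converges to a triple $(p,q,x)$ with $|p-q|=2t$, $|x-p|=|x-q|\leq t$ and $\dist(x,A)\geq t$. Thus $x$ is the midpoint, and $(p,q)$ is an antipodal pair of radius $t$. It is not a local minimum of the distance, a contradiction.
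\end{proof}

\begin{proposition}\label{prop:main}
Let $\dimex A<(d+1)^{-2}$ and let $t$ be clear for $A$. Then
\[
\liminf_{\eta\searrow0}\eta^{-(d-1)/2}I_A(\eta)\geq0,
\]
and the inequality is strict if $t$ is a contact radius of $A$.
\end{proposition}

\begin{proof}
Choose $\sigma>\dimex A$ and $\beta>(d+1)/2$ such that
\begin{equation}\label{eq:beta}
\beta\sigma(d+1)<\tfrac12,
\end{equation}
and put $\e:=\eta^\beta$. In this proof $\eta$ is small, and constants do not depend on $\eta$.

\emph{Step 1: a finite approximation.} Let $P\subset A$ be the union of an $\e$-net of $E_{t/2}(A)$ and a fixed finite $(t/4)$-net of $A$. If $t$ is a contact radius, we add a corresponding antipodal pair $p_0,q_0$. We can arrange that $M:=\#P\leq C\e^{-\sigma}$.

If $\dist(x,A)\leq t/2$, then $\dist(x,P)\leq3t/4$. Otherwise,
\begin{equation}\label{eq:approx}
\dist(x,A)\leq\dist(x,P)\leq\dist(x,A)+\e .
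\end{equation}
Consequently, $\psi_\eta(f_A)$ and $\psi_\eta(f_P)$ both vanish outside a set of the form $\{|f_A-s_0|\leq C\eta\}$, and on this set $|f_A-f_P|\leq C\e$. The set has volume $O(\eta)$, since $V_A$ is locally Lipschitz. As $|\psi_\eta'|\leq C\eta^{-2}$, we get
\begin{equation}\label{eq:AP}
|I_A(\eta)-I_P(\eta)|\leq C\e/\eta=o\big(\eta^{(d-1)/2}\big).
\end{equation}

\emph{Step 2: short and long walls.} We use Lemma~\ref{lem:walls}. A wall $F_{pq}$ contributes only if it contains a point $x$ with $|f_P(x)-s_0|\leq2\eta$. By \eqref{eq:approx}, Lemma~\ref{lem:clear} applies to $p,q,x$. So the wall has length at most $2t-b$ or at least $2t$.

There are at most $M^2$ walls of the first kind. By Lemma~\ref{lem:short} and \eqref{eq:beta}, their total contribution is bounded in absolute value by
\[
CM^{d+1}\eta^{d/2}\leq C\eta^{d/2-\beta\sigma(d+1)}=o\big(\eta^{(d-1)/2}\big).
\]
On a wall of the second kind we have $f_P\geq s_0$ by \eqref{eq:onwall}, so $\varphi_\eta(f_P)\geq0$ there. Together with \eqref{eq:AP}, this proves the first assertion.

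\emph{Step 3: the contact.} Let $t$ be a contact radius. Choose coordinates in which $p_0=te$ and $q_0=-te$ for a unit vector $e$. Since $t$ is clear, there are disjoint open balls $U'\ni p_0$ and $U''\ni q_0$, independent of $\eta$, with $\dist(A\cap U',A\cap U'')=2t$. The origin has no other nearest points, so $|z|\geq t+b'$ for some $b'>0$ and all $z\in A\setminus(U'\cup U'')$. Let $d'$ and $d''$ be the distance functions of $P\cap U'$ and $P\cap U''$. Then $d'+d''\geq2t$ everywhere.

Let $y\perp e$ with $|y|\leq\sqrt\eta$, and assume by symmetry that $d'(y)\geq d''(y)$. On the segment from $y$ to $y+|y|e$ we have
\[
d'(x)\leq|x-p_0|\leq\sqrt{s_0+\eta}.
\]
At its endpoint, $d'\leq\big((t-|y|)^2+|y|^2\big)^{1/2}\leq t$, and hence $d'\leq d''$. So the segment contains a point $x$ with $d'(x)=d''(x)\leq\sqrt{s_0+\eta}$. Since $|x|\leq2\sqrt\eta$, all points of $P$ outside $U'\cup U''$ are farther from $x$. Thus $x$ lies on a wall of length at least $2t$, and $s_0\leq f_P(x)\leq s_0+\eta$.

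We have shown that the part of the long walls on which $s_0\leq f_P\leq s_0+\eta$ projects onto a set containing a $(d-1)$-dimensional ball of radius $\sqrt\eta$. On this part $\varphi_\eta(f_P)\geq e^{-1}$. The long walls therefore contribute at least $c\,\eta^{(d-1)/2}$, with $c>0$ depending only on $d$ and $t$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sing}}]
Put $W(s):=\sum_jc_jV_{A_j}(\sqrt s)$. Then
\[
\sum_jc_jI_{A_j}(\eta)=\int\psi_\eta\dd W=-\int\psi_\eta'(s)\,W(s)\dd s .
\]
Suppose that $W$ is of class $C^\alpha$ near $s_0$ with $\alpha>(d+1)/2$. Then $W(s)=R(s)+O(|s-s_0|^\alpha)$ for a polynomial $R$. Since $\int|\psi_\eta'|=O(\eta^{-1})$, the remainder contributes $O(\eta^{\alpha-1})$. Integrating by parts, we see that $R$ contributes
\[
\int\varphi_\eta\,\big(dR'-2(sR')'\big)\dd s=\eta\int g(x)\,\chi(s_0+\eta x)\dd x
\]
for a fixed smooth function $\chi$. This is $O(\eta^{d+2})$ by the moment conditions on $g$. Hence $\sum_jc_jI_{A_j}(\eta)=o(\eta^{(d-1)/2})$, which contradicts Proposition~\ref{prop:main}.
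\end{proof}

\section{Lattice self-similar sets}\label{sec:ss}

We now apply Theorem~\ref{thm:sing} to the sum in \eqref{eq:Gsum}. Let $h(u):=\max_{x\in K}\ip xu$ be the support function of $K$. The support function of $S_iK$ is
\begin{equation}\label{eq:hi}
h_i(u)=\ip{a_i}{u}+r_i\,h(O_i^{-1}u),
\end{equation}
and we put $\Delta_i:=h-h_i\geq0$.

\begin{definition}[Face dimension]
For $u\in\eS^{d-1}$, let $I(u):=\{i:\Delta_i(u)=0\}$ be the set of indices of the pieces that meet the supporting hyperplane with outer normal $u$. The \emph{face dimension} $\sigma(S)$ is the least $\sigma\geq0$ such that
\[
\sum_{i\in I(u)}r_i^\sigma\leq1\qquad\text{for all }u\in\eS^{d-1}.
\]
We call $S_i$ a \emph{boundary map} if $i\in I(u)$ for some $u$.
\end{definition}

Clearly $\sigma(S)\leq D$. If no $I(u)$ has more than $d$ elements, then
\begin{equation}\label{eq:sigma}
\sigma(S)\leq\frac{\log d}{\log(1/\varrho)} .
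\end{equation}
When the linear parts are fixed and the translation vector $a=(a_1,\ldots,a_N)\in\R^{Nd}$ varies, we write $K^a$, $\pi_a$, $\Delta_i(u;a)$ and so on. The set $\Omega$ of those $a$ for which the system is strongly separated is open.

\begin{theorem}[Typical translations]\label{thm:typical}
Let $d\geq2$. Fix orthogonal maps $O_1,\ldots,O_N$ and ratios $r_i=r^{k_i}$, $k_i\in\N$, satisfying \eqref{eq:small}. There is an open set $\Omega'\subset\Omega$, with $\Omega\setminus\Omega'$ of Lebesgue measure zero, such that for every $a\in\Omega'$ the set $K^a$ is not Minkowski measurable. Moreover, its periodic function is not of class $C^\alpha$ for any $\alpha>(d+1)/2$.
\end{theorem}

\begin{theorem}[Thin faces]\label{thm:det}
Let $S$ be a strongly separated lattice system in $\R^d$, $d\geq2$, with $\sigma(S)<(d+1)^{-2}$. Suppose that the orthogonal parts of the boundary maps generate a finite group. Then $K$ is not Minkowski measurable, and its periodic function is not of class $C^\alpha$ for any $\alpha>(d+1)/2$.
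\end{theorem}

Both proofs rest on the observation that a point touched by an empty ball is almost extremal in each of its small cylinders. Let $p=\pi(\omega)$, let $n$ be a unit vector, and suppose that the open ball of radius $t$ about $p+tn$ misses $K$. Then $\ip{q-p}{n}\leq|q-p|^2/(2t)$ for all $q\in K$. Put
\[
n_k:=O_{\omega|k}^{-1}n,\qquad g_k:=h(n_k)-\ip{S_{\omega|k}^{-1}p}{n_k}.
\]
Applying the inequality to $q\in S_{\omega|k}K$, and using \eqref{eq:hi}, we find
\begin{equation}\label{eq:gk}
0\leq g_k\leq\frac{r_{\omega|k}(\diam K)^2}{2t},\qquad
g_k=\Delta_{\omega_{k+1}}(n_k)+r_{\omega_{k+1}}\,g_{k+1}.
\end{equation}
The dynamics of extreme points behind \eqref{eq:gk} was studied for planar sets in \cite{TD}. The following lemma turns it into a covering estimate which is locally uniform in the translations.

\begin{lemma}\label{lem:cover}
Let $\sigma$ be the face dimension at the parameter $a^0$, and let $t>0$. There are a bounded open neighbourhood $U$ of $a^0$ and a compact set $\Lambda$ of addresses such that:
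\begin{enumerate}
\item[(i)] for $a\in U$, every address of every point of $E_t(K^a)$ lies in $\Lambda$;
\item[(ii)] for small $\e>0$, there are at most $C\e^{-\sigma}$ words $w$ with $r_w\leq\e$ such that each $\omega\in\Lambda$ begins with one of them.
\end{enumerate}
In particular, $\dimex K\leq\sigma(S)$ for every self-similar system $S$.
\end{lemma}

\begin{proof}
Put $I_\theta(u):=\{i:\Delta_i(u;a^0)\leq\theta\}$. For small $\theta>0$, every $I_\theta(u)$ is contained in some $I(u')$. Indeed, if a fixed set of indices is contained in $I_{\theta_m}(u_m)$ with $\theta_m\to0$, then it is contained in $I(u')$ for any limit point $u'$ of $(u_m)$. Fix such a $\theta$. Then
\begin{equation}\label{eq:tree}
\sum_{i\in I_\theta(u)}r_i^\sigma\leq1\qquad\text{for all }u\in\eS^{d-1}.
\end{equation}
By uniform continuity, there are $U$ and a finite set $Y\subset\eS^{d-1}$ such that each $n\in\eS^{d-1}$ admits an $e\in Y$ with
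\[
|\Delta_i(On;a)-\Delta_i(Oe;a^0)|\leq\theta/2
\]
for all $i$, all $a\in U$ and all orthogonal maps $O$. Choose $k_0$ such that $\varrho^{k_0}(\diam K^a)^2\leq t\theta$ for all $a\in U$. Let $\Lambda$ be the set of addresses $\omega$ for which there is $e\in Y$ with
\[
\omega_{k+1}\in I_\theta\big(O_{\omega|k}^{-1}e\big)\qquad\text{for all }k\geq k_0 .
\]
This set is compact. If $\pi_a(\omega)\in E_t(K^a)$, then \eqref{eq:gk} gives $\Delta_{\omega_{k+1}}(n_k;a)\leq g_k\leq\theta/2$ for $k\geq k_0$. This proves (i).

Fix $e\in Y$ and an initial word of length $k_0$. Its admissible continuations form a tree in which, by \eqref{eq:tree}, the sum of $r_w^\sigma$ over the children of a word is at most the value at that word. Stop each branch when $r_w\leq\e$ for the first time. The stopped words satisfy $\sum r_w^\sigma\leq1$ and $r_w>\e\min_ir_i$, so there are $O(\e^{-\sigma})$ of them. This proves (ii).
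\end{proof}

\begin{proposition}\label{prop:crit}
Let $S$ be strongly separated and lattice, with $\sigma(S)<(d+1)^{-2}$. If the radii $t_*/r^j$, $j\geq0$, are clear for $K$, then $G$ is not of class $C^\alpha$ for any $\alpha>(d+1)/2$, and $K$ is not Minkowski measurable.
\end{proposition}

\begin{proof}
Let $p,q$ lie in different pieces with $|p-q|=2t_*$. Any other point $z$ of the closed ball with diameter $[p,q]$ has distance less than $2t_*$ from both $p$ and $q$. If $z$ were in $K$, it would lie in the piece of $p$ and in the piece of $q$, which is impossible. So $t_*$ is a contact radius of $K$.

By assumption $t_*$ is clear for each $r^jK$, and by Lemma~\ref{lem:cover} these sets have exposed dimension less than $(d+1)^{-2}$. Theorem~\ref{thm:sing} and \eqref{eq:Gsum} show that $G$ is not of class $C^\alpha$ near $t_*$. In particular $G$ is not constant, and Lemma~\ref{lem:G} applies.
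\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:det}}]
We show that every radius is clear. Let $(p,q)$ be an antipodal pair, $n:=(q-p)/|q-p|$ and $p=\pi(\omega)$. By \eqref{eq:gk}, both $g_k$ and $\Delta_{\omega_{k+1}}(n_k)$ tend to $0$.

If $S_i$ is not a boundary map, then $\Delta_i$ has a positive minimum on the sphere. Hence all but finitely many letters of $\omega$ belong to boundary maps, and $n_k$ takes only finitely many values. Then so does $\Delta_{\omega_{k+1}}(n_k)$, which must therefore vanish for all $k\geq k_1$, say. The recursion in \eqref{eq:gk} gives $g_{k_1}\leq\varrho^{k-k_1}g_k$ for $k\geq k_1$, so $g_{k_1}=0$.

This means that $\ip{p'-p}{n}\leq0$ for all $p'\in S_{\omega|k_1}K$, and by strong separation this set is a neighbourhood of $p$ in $K$. In the same way, $\ip{q'-q}{n}\geq0$ for all $q'\in K$ near $q$. Hence $|p'-q'|\geq\ip{q'-p'}{n}\geq|p-q|$. Now Proposition~\ref{prop:crit} applies.
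\end{proof}

For Theorem~\ref{thm:typical} we first show that typical translations give thin faces. Varying the translations while fixing the linear parts is a method going back to Falconer \cite{Fal88}. The next lemma is related to the bounds on the singular sets of convex functions in \cite{AAC}, but has a short direct proof.

\begin{lemma}\label{lem:ties}
Let $\varrho\leq1/9$. The set of $a\in\R^{Nd}$ for which some $I(u)$ has more than $d$ elements is closed and has measure zero.
\end{lemma}

\begin{proof}
The set is closed by continuity and the compactness of the sphere. By a finite covering of the sphere, it suffices to fix distinct indices $i_0,\ldots,i_d$ and a unit vector $e$, and to consider those $a$ in a given bounded set for which
\begin{equation}\label{eq:ties}
h_{i_l}(u;a)=h_{i_0}(u;a),\qquad l=1,\ldots,d,
\end{equation}
holds for some $u\in\eS^{d-1}$ with $\ip ue\geq1/2$.

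Put $\tau_l:=\ip{a_{i_l}}{e}$ for $l=1,\ldots,d$, and fix all the remaining coordinates of $a$. By \eqref{eq:pi}, the function $h(u;a)$ is Lipschitz in $\tau$, with constant $1/(1-\varrho)$ for the maximum norm. It is also Lipschitz in $u$. If $(\tau,u)$ and $(\tau',u')$ both solve \eqref{eq:ties}, then \eqref{eq:hi} yields
\[
\tfrac12|\tau_l-\tau_l'|\leq\frac{2\varrho}{1-\varrho}\|\tau-\tau'\|_\infty+C|u-u'|,\qquad l=1,\ldots,d.
\]
Since $2\varrho/(1-\varrho)\leq1/4$, we get $\|\tau-\tau'\|_\infty\leq4C|u-u'|$. The admissible $\tau\in\R^d$ thus form a Lipschitz image of a subset of $\eS^{d-1}$, which is a null set. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:typical}}]
Let $\Omega_0\subset\Omega$ be the set of parameters for which no $I(u)$ has more than $d$ elements. By Lemma~\ref{lem:ties}, it is open and of full measure in $\Omega$. By \eqref{eq:sigma} and \eqref{eq:small}, the face dimension is less than $(d+1)^{-2}\leq1/9$ on $\Omega_0$.

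Fix $a^0\in\Omega_0$, with face dimension $\sigma$. Take $U$ and $\Lambda$ from Lemma~\ref{lem:cover} with $t=t_*(a^0)/2$. We shrink $U$ so that $U\subset\Omega_0$ and $t_*(a)>t$ on $U$. Choose $m_0$ such that $2t\,r^{-m_0}>\diam K^a$ on $U$. Let $Z$ be the set of $a\in U$ at which one of the quadratic forms
\[
\Phi(a):=|\pi_a(\omega)-\pi_a(\omega')|^2-r^{2m}\,|\pi_a(\nu)-\pi_a(\nu')|^2
\]
vanishes, where $1\leq m\leq m_0$ and $\omega,\omega',\nu,\nu'\in\Lambda$ with $\omega_1\neq\omega_1'$. As $\Lambda$ is compact, $Z$ is relatively closed in $U$.

\emph{The set $Z$ has measure zero.} Cons"ider one of the forms, and replace $a_{\omega_1}$ by $a_{\omega_1}+\tau e$, where $e$ is a fixed unit vector. By \eqref{eq:pi}, the vector $\pi_a(\omega)-\pi_a(\omega')$ moves with constant speed at least $1-2\varrho/(1-\varrho)$. The vector $\pi_a(\nu)-\pi_a(\nu')$ moves with constant speed at most $1+2\varrho/(1-\varrho)$. So $\Phi$ is a quadratic polynomial in $\tau$ with leading coefficient at least
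\[
\frac{(1-3\varrho)^2-r^2(1+\varrho)^2}{(1-\varrho)^2}.
\]
This number is positive, because $r<1-4\varrho$ by \eqref{eq:small}. By Fubini's theorem, the set $\{a\in U:|\Phi(a)|\leq\e\}$ therefore has measure $O(\e^{1/2})$, uniformly over all the forms.

For each word in Lemma~\ref{lem:cover}(ii), choose one address in $\Lambda$ that begins with it, if there is any. Replacing the four addresses in $\Phi$ by these representatives preserves their first letters and changes $\Phi$ by $O(\e)$ on $U$. Thus $Z$ is covered by $O(\e^{-4\sigma})$ sets of measure $O(\e^{1/2})$. Since $4\sigma<1/2$, letting $\e\to0$ shows that $Z$ is a null set.

\emph{For $a\in U\setminus Z$, the radii $t_*/r^j$ are clear.} Let $(p,q)$ be an antipodal pair of $K=K^a$ of radius $t_*/r^j$, $j\geq0$. Let $w$ be the longest common initial word of the addresses of $p$ and $q$. Then $S_w^{-1}p$ and $S_w^{-1}q$ lie in different pieces and form an antipodal pair of $K$ of radius $t_*/r^m$, where $r^m=r^jr_w$ and $m\leq m_0$.

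Suppose that $m\geq1$. Let $\nu,\nu'$ be the addresses of this pair, and let $\omega,\omega'$ be those of two points in different pieces at distance $2t_*$. The latter points also form an antipodal pair, by the proof of Proposition~\ref{prop:crit}. All four points lie in $E_t(K)$, so their addresses lie in $\Lambda$. The corresponding form vanishes at $a$, contrary to $a\notin Z$.

Hence $m=0$, that is, $j=0$ and $w$ is empty. So $p$ and $q$ realize the minimal distance between different pieces. The pieces are relatively open in $K$, and therefore $(p,q)$ is a local minimum of the distance.

By Proposition~\ref{prop:crit}, the conclusion of the theorem holds on $U\setminus Z$. Let $\Omega'$ be the union of these open sets over all $a^0\in\Omega_0$. Countably many of the sets $U$ cover $\Omega_0$, so $\Omega\setminus\Omega'$ has measure zero.
\end{proof}

\section{Examples}\label{sec:ex}

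The first example shows that the smallness assumptions do not bound the dimension of the attractor away from $d$.

\begin{examp}[A simplex with arbitrary filling]
Let $T\subset\R^d$ be a simplex with vertices $z_1,\ldots,z_{d+1}$. Let $S_i(x)=z_i+\rho(x-z_i)$ for $i\leq d+1$, where $\rho=r^k<d^{-(d+1)^2}$. Add any finite number of similarities, with ratios that are powers of $r$ and with arbitrary orthogonal parts, which map $T$ into its interior. We require only that all the sets $S_iT$ be pairwise disjoint.

The convex hull of $K$ is $T$, and the boundary maps are the $d+1$ homotheties. At most $d$ of their pieces meet any supporting hyperplane, so $\sigma(S)=\log d/\log(1/\rho)<(d+1)^{-2}$. By Theorem~\ref{thm:det}, \emph{no} choice of the filling makes $K$ Minkowski measurable. Filling a ball inside $T$ with about $r^{-nd}$ copies of ratio $r^n$ gives $D\to d$ as $n\to\infty$. $\lozenge$
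\end{examp}

\begin{examp}[Thin Cantor sets]
Since $\sigma(S)\leq D$, Theorem~\ref{thm:det} applies to every strongly separated lattice system in $\R^d$ whose orthogonal parts generate a finite group and whose attractor has dimension less than $(d+1)^{-2}$. No genericity is needed here. $\lozenge$
\end{examp}

\begin{examp}[Perturbing an arbitrary lattice set]
Let $K$ be the attractor of any strongly separated lattice system. The maps $S_w$, with $w$ ranging over the words of length $n$, form a strongly separated system with the same attractor. Its ratios are powers of the same $r$, and for large $n$ they satisfy \eqref{eq:small}. By Theorem~\ref{thm:typical}, almost every sufficiently small translation of these maps produces a lattice set of the same dimension which is not Minkowski measurable. $\lozenge$
\end{examp}

\section{Outlook: Complex dimensions}\label{sec:out}

The \emph{tube zeta function} of $K$ is
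\[
\tilde\zeta_K(s):=\int_0^{t_*}t^{s-d-1}V_K(t)\dd t,\qquad \re s>D,
\]
and the poles of its meromorphic continuation are the \emph{complex dimensions} of $K$; see \cite{LRZ}. For a lattice set the candidates on the critical line are $s_k:=D+2\pi\ii k/\log(1/r)$, $k\in\Z$. The difficulty is to show that the residues do not vanish, and our results give a quantitative statement of this kind.

\begin{corollary}
Let $K$ be as in Theorem~\ref{thm:det}, or let $K=K^a$ with $a\in\Omega'$ as in Theorem~\ref{thm:typical}.
\begin{enumerate}
\item[(a)] Infinitely many of the $s_k$ are complex dimensions of $K$, and
\[
\limsup_{k\to\infty}k^{\beta}\,\big|\operatorname{res}(\tilde\zeta_K,s_k)\big|=\infty\qquad\text{for every }\beta>(d+3)/2 .
\]
\item[(b)] At least one of the $D$-dimensional basic contents of $K$, in the sense of \cite{RadWin}, does not exist as a real limit.
\end{enumerate}
\end{corollary}

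\begin{proof}
(a) Let $Q(s):=\mu^{-1}\sum_jq_jr^{j(s-D)}$. By \eqref{eq:G} and Lemma~\ref{lem:G}, the product $Q(s)\tilde\zeta_K(s)$ differs by an entire function from
\[
\int_0^{t_*}t^{s-D-1}G(t)\dd t=\frac1{1-r^{s-D}}\int_{rt_*}^{t_*}t^{s-D-1}G(t)\dd t .
\]
So $\tilde\zeta_K$ is meromorphic in $\mathbb C$. Since $Q(s_k)=1$, its residue at $s_k$ is the $k$-th Fourier coefficient of the real periodic function $y\mapsto G(e^{-y})$. If these coefficients were $O(|k|^{-\beta})$, then $G$ would be of class $C^\alpha$ for all $\alpha<\beta-1$. This is impossible for $\beta>(d+3)/2$.

(b) By \cite[Section 6]{RadWin}, the existence of all these contents as real limits implies that of the outer Minkowski content. As $K$ has volume zero, $v(t)$ would then converge, and $G$ would be constant by Lemma~\ref{lem:G}.
\end{proof}

The threshold $(d+1)^{-2}$ comes from adding the absolute values of about $M^{d+1}$ terms in Step~2 of Proposition~\ref{prop:main}, and we have no reason to think that it is sharp. It would be interesting to know whether Theorem~\ref{thm:typical} remains true without the assumption \eqref{eq:small}.

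\end{document}
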